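# The simple modules of the cubic Hecke algebra on four strands, for all parameters and in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible representations of the braid group $B_4$ in which the generators satisfy a cubic equation, over any algebraically closed field and with no diagonalizability assumption. We also determine all decomposition numbers and blocks of the corresponding Hecke algebra of type $G_{25}$. The answer is uniform in the characteristic, including characteristics 2 and 3. The classification was previously known in characteristic 0 with distinct eigenvalues, by work of Martirosyan and Wenzl.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $f\in k[X]$ be a monic cubic with $f(0)\neq0$. The algebra
$$H(f)=kB_4/(f(\sigma_1))$$
is the Hecke algebra of the complex reflection group $G_{25}$. It has dimension 648 [BM, Mar].

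### Previous results

Martirosyan and Wenzl [MW] classified the simple $H(f)$-modules when **$p=0$ and $f$ has distinct roots**. Under the same hypotheses they gave a semisimplicity criterion, and they found the blocks at the generic point of each non-semisimple hypersurface. They leave the non-diagonalizable case open [MW, §5.3].

The symmetrising trace conjecture has since been proved [CCPP]. Together with the Schur elements of [Mal], it decides semisimplicity, but it does not give the simple modules of a non-semisimple algebra.

On three strands, the simple modules are known from [TW], and the decomposition matrices in characteristic 0 from [Ch]. Some individual families on four strands have also been studied. See [F] for complex representations of dimension at most 3, and [LW, RS] for the six-dimensional Lawrence–Krammer representation.

This paper removes both hypotheses of [MW].

### The result

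Throughout, $\theta\in k$ denotes a root of $X^2+X+1$. Thus $\theta=1$ exactly when $p=3$.

For generic $f$ there are 24 simple modules, in seven families, and they have integral matrix models. For any $a,b,c\in k^\times$ they therefore define classes in the Grothendieck group of finite-dimensional $kB_4$-modules. We name these classes by their dimensions:
$$1_a,\quad 2_{ab},\quad 3_{abc},\quad 3'_{a;b},\quad 6_{a;b;c},\quad 8_{a;bc},\quad 9^\theta_{abc}.$$
The determinant of $\sigma_1$ on them is, respectively,
$$a,\quad ab,\quad abc,\quad a^2b,\quad a^3b^2c,\quad a^4b^2c^2,\quad (abc)^3.$$
The full twist acts on $9^\theta_{abc}$ by $\theta(abc)^4$. Subscripts are lists, not products, and subscripts not separated by a semicolon are unordered.

Table 1 defines five further families. We call a member of any of the twelve families a *symbol*. A symbol is *admissible* if its polynomial $P$ is nonzero. It *belongs to $f$* if its subscripts form a sub-multiset of the roots of $f$.

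**Table 1.**

| Symbol | Defined when | $P$ |
|---|---|---|
| $1_a$ | always | $1$ |
| $2_{ab}$ | always | $a^2-ab+b^2$ |
| $3_{abc}$ | always | $(a^2+bc)(b^2+ac)(c^2+ab)$ |
| $3'_{a;b}$ | always | $(a-b)(a^2+b^2)$ |
| $6_{a;b;c}$ | always | $(a^2-c^2)(b+c)(b^2+ac)(a^3-b^2c)$ |
| $8_{a;bc}$ | always | $(b-c)(b^3-a^2c)(c^3-a^2b)(a^4+a^2bc+b^2c^2)$ |
| $9^\theta_{abc}$ | always | $\prod_{\rm cyclic}(a^2-ab+b^2)(a^2-\theta bc)$ |
| $2^*_{ab}:=3'_{a;b}-1_a$ | $a^2+b^2=0$ | $a-b$ |
| $3^*_{a;bc}:=6_{b;a;c}-3'_{b;a}$ | $b+c=0$ | $(a-b)(a-c)(b-c)$ |
| $4_{a;bc}:=6_{a;b;c}-2_{ab}$ | $b+c=0$ | $(a-b)(a-c)$ |
| $5_{a;b;c}:=6_{a;b;c}-1_a$ | $a^3=b^2c$ | $(a^2-c^2)(b+c)(b^2+ac)$ |
| $7_{a;bc}:=8_{a;bc}-1_a$ | $a^4+a^2bc+b^2c^2=0$ | $(b-c)(a^4-b^4)(a^4-c^4)$ |

Table 2 lists decomposition rules. In each rule the left side is assumed to be defined. The last column records where the rule comes from.

**Table 2.**

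| No. | Condition | Rule | From |
|---|---|---|---|
| 1 | $a^2-ab+b^2=0$ | $2_{ab}=1_a+1_b$ | §2 |
| 2 | $a^2+bc=0$ | $3_{abc}=1_a+2_{bc}$ | §2 |
| 3 | $a^2+b^2=0$ | $3'_{a;b}=1_a+2^*_{ab}$ | §2 |
| 4 | $a+c=0$ | $6_{a;b;c}=3'_{a;b}+3^*_{b;ac}$ | §2 |
| 5 | $b+c=0$ | $6_{a;b;c}=2_{ab}+4_{a;bc}$ | §2 |
| 6 | $b^2+ac=0$ | $6_{a;b;c}=3'_{a;c}+3'_{b;a}$ | §2 |
| 7 | $a^3=b^2c$ | $6_{a;b;c}=1_a+5_{a;b;c}$ | §2 |
| 8 | $c^3=a^2b$ | $8_{a;bc}=3'_{a;b}+5_{c;a;b}$ | §2 |
| 9 | $a^2=\theta bc$ | $8_{a;bc}=1_a+7_{a;bc}$ | §2 |
| 10 | $a^2=\theta bc$ | $9^\theta_{abc}=2_{bc}+7_{a;bc}$ | §2 |
| 11 | $a+\theta b=0$ | $9^\theta_{abc}=3'_{a;c}+6_{b;c;a}$ | §2 |
| 12 | $a=b$ | $3'_{a;b}=1_a+2_{ab}$ | §6 |
| 13 | $a=c$ | $6_{a;b;c}=3'_{a;b}+3_{abc}$ | §6 |
| 14 | $b=c$ | $8_{a;bc}=2_{ab}+6_{a;b;c}$ | §6 |
| 15 | $a=b$ | $2^*_{ab}=2_{ab}$ | 12 |
| 16 | $b=c$ | $3^*_{a;bc}=3_{abc}$ | 13 |
| 17 | $a=b$ | $3^*_{a;bc}=3'_{a;c}$ | 6 |
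| 18 | $a=b$ | $4_{a;bc}=1_a+3'_{a;c}$ | 6, 12 |
| 19 | $a=b=c$ | $5_{a;b;c}=2_{ab}+3_{abc}$ | 13, 12 |
| 20 | $a=c=-b$ | $5_{a;b;c}=2_{bc}+3'_{a;b}$ | 13, 2 |
| 21 | $a+c=0$ | $5_{a;b;c}=2^*_{ab}+3^*_{b;ac}$ | 4, 3 |
| 22 | $b+c=0=a^2-ab+b^2$ | $5_{a;b;c}=1_b+4_{a;bc}$ | 5, 1 |
| 23 | $b^2+ac=0$ | $5_{a;b;c}=2^*_{ac}+3'_{b;a}$ | 6, 3 |
| 24 | $a=b$ | $7_{a;bc}=2_{ab}+5_{c;a;b}$ | 8, 12 |
| 25 | $a^2+b^2=0$ | $7_{a;bc}=2^*_{ab}+5_{c;a;b}$ | 8, 3 |
| 26 | $a+b=0$ | $7_{a;bc}=3'_{a;b}+4_{c;ab}$ | 8, 22 |
| 27 | $b=c,\ a^2-ab+b^2=0$ | $7_{a;bc}=1_b+6_{a;b;c}$ | 14, 1 |
| 28 | $b=c,\ a^2+ab+b^2=0$ | $7_{a;bc}=2_{ab}+5_{a;b;c}$ | 14, 7 |

**Main Theorem.** *Let $k$ have any characteristic, and let the roots of $f$ be arbitrary nonzero elements of $k$.*

*(a) The admissible symbols are the classes of pairwise non-isomorphic simple modules. On each of them, the roots of the minimal polynomial of $\sigma_1$, with multiplicity, are the subscripts.*

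*(b) The simple $H(f)$-modules are exactly the admissible symbols belonging to $f$.*

*(c) All rules in Table 2 hold, and every inadmissible symbol is the left side of a rule. Repeated application of the rules terminates and gives the composition factors of every symbol. In particular it gives the decomposition matrix of $H(f)$.*

*(d) Consider the equivalence relation on the symbols belonging to $f$ generated by occurring in the same rule. Two simple $H(f)$-modules lie in the same block if and only if their symbols are equivalent.*

What is new is the theorem for $p>0$, and for $f$ with a repeated root in any characteristic. Reading off the admissible symbols with a repeated subscript settles the case left open in [MW].

**Corollary.** *Up to multiplying the generators by a scalar, the irreducible representations of $B_4$ over $k$ in which $\sigma_1$ satisfies a cubic equation and is not diagonalizable are $2_{11}$ and the following, where $t\in k^\times$.*

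| Module | Condition |
|---|---|
| $3_{11t}$ | $t\ne-1,\ t^2\neq-1$ |
| $4_{t;11}$ | $p=2,\ t\ne1$ |
| $5_{t;1;1}$ | $p\ne2,\ t^3=1,\ t\ne1$ |
| $6_{1;1;t}$ | $t\ne\pm1$ |
| $6_{t;1;1}$ | $p\ne2,\ t\ne-1,\ t^3\ne1$ |
| $8_{1;1t}$ | $t^3\ne1$ |
| $9^\theta_{11t}$ | $t^2-t+1\ne0,\ t\ne\theta^2$ |

*In particular, the irreducible representations with $(\sigma_1-1)^3=0$ have dimensions $1,2,3,9,9$ if $p\ne2,3$, dimensions $1,2,9,9$ if $p=2$, and dimensions $1,2,3$ if $p=3$.*

### Method

We use the structure results of [MW] only at generic points of hypersurfaces in characteristic 0. Their path bases are unavailable at repeated roots, and we replace them by three tools.

1. The action of the half twist refines the weights of [MW]. It proves simplicity in dimensions up to 7 (§§3–4).
2. In dimensions 8 and 9, simplicity extends from codimension one to all admissible points (§5). Reduction to codimension one is a familiar idea in block theory; see [Th].
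3. A congruence modulo 4 for projective modules gives the decompositions at a repeated root (§6).

## 2. Quoted results and specialization

Let $R=\mathbb Z[\omega][\mathsf a^{\pm1},\mathsf b^{\pm1},\mathsf c^{\pm1}]$, where $\omega^2+\omega+1=0$. This is a noetherian unique factorization domain. Let $K$ be its fraction field, and put
$$\mathsf f=(X-\mathsf a)(X-\mathsf b)(X-\mathsf c),\qquad \mathcal H=RB_4/(\mathsf f(\sigma_1)).$$

A *point* is a ring homomorphism $\varphi:R\to k$. We write $a,b,c,\theta$ for the images of $\mathsf a,\mathsf b,\mathsf c,\omega$. For a prime $\mathfrak p$ of $R$, "at $\mathfrak p$" means at the point $R\to\overline{\operatorname{Frac}(R/\mathfrak p)}$. A height one prime is *ordinary* if, at that prime, the characteristic is 0 and $a,b,c$ are distinct.

We use the following four results.

**(F1)** [Mar, Theorem 1.2]. The algebra $\mathcal H$ is free of rank 72 over its subalgebra $R[\sigma_1,\sigma_3]/(\mathsf f(\sigma_1),\mathsf f(\sigma_3))$. In particular it is $R$-free of rank 648.

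**(F2)** [BM, MM]; see [MW, Theorem 1.8, Table 1 and §1.7]. The algebra $K\mathcal H$ is split semisimple. Its 24 simple modules, which we call the *generic modules*, are the symbols of the first seven families belonging to $\mathsf f$. They have matrix models over $R$. They are distinguished by $\det\sigma_1$ and the scalar of the full twist, so they have the symmetries indicated by our notation.

**(F3)** [TW]. On $1_a$, $2_{ab}$ and $3_{abc}$ we have $\sigma_1=\sigma_3$. Write $\langle a\rangle,\langle ab\rangle,\langle abc\rangle$ for their restrictions to $B_3$. Over any algebraically closed field, these restrictions are simple exactly when the symbol is admissible, and every simple $B_3$-module of dimension at most 3 arises in this way. The central element $T=(\sigma_1\sigma_2)^3$ acts on them by $a^6$, $-a^3b^3$ and $(abc)^2$, respectively.

**(F4)** [MW, Corollary 1.5, Proposition 2.5, Lemmas 4.2 and 4.3, and the exact sequences of Theorem 4.6(b)]. At every ordinary prime:

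- rules 1–11 hold;
- the five differences in Table 1, when defined, are classes of modules and have the indicated symmetries;
- the admissible symbols of dimensions 8 and 9 are simple.

The last statement is unaffected by passing to the algebraic closure, since these modules have a one-dimensional joint eigenspace of $\sigma_1,\sigma_3$.

We also use standard facts about decomposition maps; compare [GP, Chapter 7]. Suppose $\mathfrak p\subseteq\ker\varphi$. The induced map $R/\mathfrak p\to k$ extends to a valuation ring $\mathcal O$ of $\overline{\operatorname{Frac}(R/\mathfrak p)}$, with kernel the maximal ideal of $\mathcal O$. Reduction of $\mathcal O$-lattices defines a homomorphism of Grothendieck groups. It sends classes of modules to classes of modules and commutes with restriction to subgroups. This gives:

**(S1)** Identities between classes persist under specialization. So do the properties of being the class of a module and of sharing a composition factor.

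Now take $\mathfrak p=0$. The ring $\mathcal O$ is henselian, so idempotents and central idempotents lift to $\mathcal O\mathcal H$. Write $\overline V$ for the specialization of a generic module $V$. We obtain:

**(S2)** Each $\overline V$ lies in a single block. The projective cover of a simple module $S$ has class $\sum_V[\overline V:S]\,\overline V$, summed over the 24 generic modules. In particular $S$ is a composition factor of some $\overline V$.

**Lemma 1.** *At every point, rules 1–11 hold, and all symbols are classes of modules with the indicated symmetries.*

*Proof.* Each relevant condition has the form $\varphi(g)=0$, where every prime factor of $g\in R$ generates an ordinary prime. One of these primes lies in $\ker\varphi$. Apply (F4) and (S1). ∎

## 3. Invariants and small modules

Let $\Delta=\sigma_1\sigma_2\sigma_3\sigma_1\sigma_2\sigma_1$. Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_3$. We write $z$ for the scalar by which the central element $\Delta^2$ acts.

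Put $\gamma=\sigma_2\sigma_1^2\sigma_2$. The standard identities $T=\sigma_1^2\gamma$ and $\Delta^2=\sigma_3\gamma\sigma_3T$ give, as in [MW, §3.2],
$$(\sigma_3T)^2=\sigma_1^2\Delta^2. \tag{$*$}$$

Let $N=\langle\sigma_1,\sigma_3,\Delta\rangle$. We use two kinds of $N$-modules, for a given value of $z$.

- For $\eta^2=z$, let $(x:\eta)$ be the character $\sigma_1,\sigma_3\mapsto x$, $\Delta\mapsto\eta$.
- Let $[xy]$ be the two-dimensional module induced from the character $(\sigma_1,\sigma_3,\Delta^2)\mapsto(x,y,z)$.

The module $[xy]$ is simple if $x\ne y$. The module $[xx]$ has composition factors $(x:\sqrt z)$ and $(x:-\sqrt z)$. We call the one-dimensional composition factors of $M|_N$ the *marks* of $M$.

**Lemma 2.** *At every point, the following hold in the respective Grothendieck groups.*

| Class | $z$ | Restriction to $B_3$ | Restriction to $N$ | $\eta$ |
|---|---|---|---|---|
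| $1_a$ | $a^{12}$ | $\langle a\rangle$ | $(a:\eta)$ | $a^6$ |
| $2_{ab}$ | $a^6b^6$ | $\langle ab\rangle$ | $(a:\eta)+(b:\eta)$ | $-a^3b^3$ |
| $3_{abc}$ | $(abc)^4$ | $\langle abc\rangle$ | $(a:\eta)+(b:\eta)+(c:\eta)$ | $(abc)^2$ |
| $3'_{a;b}$ | $a^8b^4$ | $\langle ab\rangle+\langle a\rangle$ | $(a:\eta)+[ab]$ | $-a^4b^2$ |
| $6_{a;b;c}$ | $a^6b^4c^2$ | $\langle abc\rangle+\langle ab\rangle+\langle a\rangle$ | $(a:\eta)+(b:\eta)+[ab]+[ac]$ | $a^3b^2c$ |
| $8_{a;bc}$ | $a^6b^3c^3$ | $\langle abc\rangle+\langle ab\rangle+\langle ac\rangle+\langle a\rangle$ | $[aa]+[ab]+[ac]+[bc]$ | |
| $9^\theta_{abc}$ | $\theta(abc)^4$ | $\langle abc\rangle+\langle ab\rangle+\langle ac\rangle+\langle bc\rangle$ | $(a:\eta)+(b:\eta)+(c:\eta)+[ab]+[ac]+[bc]$ | $-\theta^2(abc)^2$ |

*Proof.* By (S1) it suffices to treat the generic modules. The values of $z$, the restrictions to $B_3$, and the joint eigenvalues of $\sigma_1,\sigma_3$ are given in [MW, Table 1]. Only the signs of the marks remain to be determined.

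In the first three rows $\sigma_3=\sigma_1$, so $\Delta$ acts as $T$. In the other rows we use that $\det\Delta=(\det\sigma_1)^6$ and that $\Delta$ has determinant $-z$ on $[xy]$.

- For $3'_{a;b}$ we get $-z\eta=a^{12}b^6$.
- For $6_{a;b;c}$ the values of $\Delta$ on the two marks have product $z$, so they are equal. By rule 7 their common value $\pm a^3b^2c$ specializes to $a^6$ when $a^3=b^2c$ in characteristic 0. Hence the sign is $+$.
- For $8_{a;bc}$ the two values have product $-z$, so they are opposite.
- For $9^\theta_{abc}$ the three values are $\pm\theta^2(abc)^2$. They have the same sign, because the module is invariant under permuting the variables. The equation $(-z)^3\eta^3=(abc)^{18}$ then gives the sign $-$. ∎

The next lemma does not assume a cubic relation. Its rank-one case follows Formanek's characterization of the Burau representation [F].

**Lemma 3.** *A simple $kB_4$-module $S$ of dimension $d\le3$ has one of the following types.*

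- **(I)** *$S$ is $1_x$, $2_{xy}$ or $3_{xyw}$.*
- **(II)** *$d=2$ and $p\ne2$. Moreover $S|_N=[xy]$ with $y^2=-x^2$, the restriction $S|_{B_3}=\langle xy\rangle$ is simple, and $z=-x^6y^6=x^{12}$.*
- **(III)** *$d=3$ and $p\ne2$, and $S|_N=(x:\eta)+[y,-y]$ with $x\neq\pm y$.*
- **(IV)** *$S=3'_{x;y}$, an admissible symbol.*

*If $d=3$, then $z=(\det\sigma_1)^4$. Conversely, every admissible $3'_{x;y}$ is simple.*

*Proof.* Assume $d\ge2$. Then $\sigma_1$ is not scalar.

*Case 1: the minimal polynomial of $\sigma_1$ has degree $d$.* Then $\sigma_3$ is a polynomial in $\sigma_1$. So $S|_{B_3}$ is simple and $T$ is scalar. By $(*)$ we have $\sigma_3^2=\kappa\sigma_1^2$, where $\kappa=z/T^2$. Conjugating by $\Delta$ gives $\kappa^2=1$, and taking determinants gives $\kappa^d=1$.

If $\kappa\ne1$, then $d=2$, $p\ne2$ and $\kappa=-1$. On a common eigenvector, $\sigma_1$ and $\sigma_3$ have eigenvalues $x,y$ with $y^2=-x^2$. This gives type II.

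Suppose $\kappa=1$. Then $z=T^2$, which equals $(\det\sigma_1)^4$ if $d=3$. Put $u=\sigma_1\sigma_3^{-1}$ and $v=\sigma_2u\sigma_2^{-1}$. If $u$ acts trivially, we have type I by (F3). Assume it does not.

The elements $u,v$ generate a normal subgroup of $B_4$ [Ga], and $\sigma_1v\sigma_1^{-1}=vu^{-1}$. Hence $u^2=v^2=(vu^{-1})^2=1$ on $S$, and this normal subgroup acts through a nontrivial group of order dividing 4. Since $S$ is simple, $p\ne2$.

The operator $u$ is not scalar, since otherwise its conjugate $vu^{-1}$ would be 1. As $\det u=1$, we get $d=3$, and $u$ has eigenvalues $1,-1,-1$. Its eigenspaces are $N$-stable and have the form $(x:\eta)$ and $[y,-y]$. Simplicity over $B_3$ gives $x^2\neq y^2$ by (F3). This is type III.

*Case 2: $d=3$ and $\sigma_1$ has a two-dimensional eigenspace.* Write $\sigma_i=x+v_i\otimes\ell_i$, with $v_i\in S$, $\ell_i\in S^*$ and $\ell_i(v_i)=y-x$. The span of the $v_i$ and the intersection of the $\ker\ell_i$ are submodules. So the $v_i$ form a basis of $S$ and the $\ell_i$ form a basis of $S^*$.

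The braid relations are then equivalent to
$$\ell_1(v_3)=\ell_3(v_1)=0,\qquad \ell_i(v_{i+1})\,\ell_{i+1}(v_i)=-xy\quad(i=1,2).$$
After rescaling the basis,
$$(\ell_i(v_j))=\begin{pmatrix}y-x&x&0\\-y&y-x&x\\0&-y&y-x\end{pmatrix}.$$
Its determinant $(y-x)(x^2+y^2)$ must be nonzero.

Conversely, this matrix defines a representation with $(\sigma_i-x)(\sigma_i-y)=0$ for all $x,y\in k^\times$. If the determinant is nonzero, any nonzero submodule contains some $v_i$, and hence all of them. So the representation is then simple. Taking $x,y$ generic identifies this family with $3'_{x;y}$. ∎

## 4. Simplicity in dimensions at most 7

**Proposition 4.** *Every admissible symbol of dimension at most 7 is simple.*

*Proof.* The symbols $1_a,2_{ab},3_{abc},3'_{a;b}$ are covered by (F3) and Lemma 3. The restrictions of the five differences are obtained from Lemma 2 by subtraction.

**The symbols $2^*$, $3^*$ and $4$.** The symbol $2^*_{ab}$ restricts to $\langle ab\rangle$. This is simple, because $a^2-ab+b^2=-ab\neq0$.

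If $c=-b$ and $a\ne\pm b$, then $\langle abc\rangle$ is simple, since its polynomial equals $b^2(b^2-a^2)(a^2-b^2)$. This module is the restriction of $3^*_{a;bc}$, which is therefore simple.

The symbol $4_{a;bc}$ restricts to $\langle abc\rangle+\langle a\rangle$. If it were reducible, it would have a one-dimensional factor and hence a mark. But its restriction to $N$ is $[ab]+[ac]$ with $a\ne b,c$, so it has no marks.

**The symbols $5$ and $6$.** Assume
$$(a^2-c^2)(b+c)(b^2+ac)\ne0. \tag{$\dagger$}$$
We claim that the only possible factor of $6_{a;b;c}$ of dimension at most 2 is $1_a$, that it occurs at most once, and that it occurs only if $a^3=b^2c$.

If $a=b$, the restriction to $N$ shows that such a factor is $1_a$, or $2_{aa}$, or of type II with restriction $[ac]$. All of these have $z=a^{12}$. But here $z=a^{10}c^2\ne a^{12}$, so there is no such factor.

If $a\ne b$, the marks are exactly $(a:\eta)$ and $(b:\eta)$, with $\eta=a^3b^2c$. The possible factors are as follows.

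- The factor $1_a$ requires $a^6=\eta$, that is, $a^3=b^2c$. It can occur only once.
- The factor $1_b$ requires $b^6=\eta$. Also $\langle b\rangle$ must be a factor of $\langle abc\rangle$ or of $\langle ab\rangle$. Comparing values of $T$ gives $\eta=(abc)^2$ or $\eta=-a^3b^3$. Thus $a=c$ or $b+c=0$.
- The factor $2_{ab}$ requires $\eta=-a^3b^3$, so $b+c=0$.
- Type II with restriction $[ab]$ requires $b^4=a^4$ and $z=a^{12}$, so $a^2=c^2$.
- Type II with restriction $[ac]\neq[ab]$ requires $\langle ac\rangle$ to be a factor of $\langle abc\rangle$. Comparing values of $T$ gives $b^2+ac=0$.

All but the first contradict $(\dagger)$, which proves the claim.

Consequently an admissible $5_{a;b;c}$ has no factor of dimension at most 2, and so it is simple. Likewise an admissible $6_{a;b;c}$ is simple unless it has two factors of dimension 3.

Suppose it has two such factors. One of them contains the simple $N$-module $[ac]$. Since $c\ne-a$, Lemma 3 shows that this factor is $3'_{a;c}$ or $3'_{c;a}$.

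- Suppose it is $3'_{a;c}$. If $a=b$, comparing $z$ gives $a^2=c^2$. If $a\ne b$, comparing marks gives $-a^4c^2=a^3b^2c$, so $b^2+ac=0$.
- Suppose it is $3'_{c;a}$. Its mark $(c:-c^4a^2)$ forces $c=b\neq a$ and $-b^4a^2=a^3b^3$. Thus $a=-c$.

Each case contradicts $(\dagger)$.

**The symbol $7$.** Let $7_{a;bc}$ be admissible. Then $a,b,c$ are distinct, $a^2=\theta bc$ for a suitable $\theta$, and $z=a^{12}=b^6c^6$. The restrictions are
$$\langle abc\rangle+\langle ab\rangle+\langle ac\rangle\qquad\text{and}\qquad (a:-a^6)+[ab]+[ac]+[bc].$$
If the module is reducible, it has a factor of dimension at most 3. There is only one mark, so Lemma 3 leaves the following cases.

- *The factor $1_a$.* Comparing marks gives $p=2$. Comparing values of $T$ gives $a^4=b^2c^2$, or $a^3=b^3$, or $a^3=c^3$. In the first case $a^2=bc$. In the other two, $a^6=b^3c^3$ shows that $a,b,c$ are the three cube roots of $a^3$, so again $a^2=bc$. Thus $\theta=1$, which is impossible for $p=2$.
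- *Type II.* Restriction $[ab]$ or $[ac]$ gives $a^4=b^4$ or $a^4=c^4$, contrary to admissibility. Restriction $[bc]$ gives $z=-b^6c^6=-z$, contrary to $p\ne2$.
- *Type III.* Its eigenvalues must be $a,b,c$, with $c=-b$. Then $a^{12}=z=(abc)^4$ gives $\theta=1$. So $a^2=-b^2$, contrary to admissibility.
- *The factor $3'_{a;b}$ or $3'_{a;c}$.* Comparing $z$ gives $a^4=b^4$ or $a^4=c^4$, contrary to admissibility. ∎

## 5. Simplicity in dimensions 8 and 9

**Lemma 5.** *At every height one prime $\mathfrak p$, the admissible symbols $8_{a;bc}$ and $9^\theta_{abc}$ are simple.*

*Proof.* For ordinary primes this is (F4). At any other height one prime, one of the following holds:

- (α) $p=0$, two roots coincide, and the two distinct roots are algebraically independent;
- (β) $p>0$, and the three roots are algebraically independent over $\mathbb F_p$.

Admissibility of $8_{a;bc}$ includes $b\neq c$. So by symmetry we may assume, for both symbols, that $a=b$ in case (α). In both cases $c$ is then transcendental over the field generated by $a,b,\theta$.

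Let $S$ be a composition factor, and let $m$ be the multiplicity of $c$ as an eigenvalue of $\sigma_1$ on $S$. Compare degrees in $c$ in the identity
$$z^{\dim S}=(\det\sigma_1|_S)^{12}.$$
This gives $\dim S=4m$ for the eight-dimensional symbol and $\dim S=3m$ for the nine-dimensional one. If the symbol is reducible, we may therefore choose $S$ with $m=1$.

For $8_{a;bc}$, the elements $\sigma_3$ and $T$ preserve the $c$-eigenline of $\sigma_1$ in $S$. They act on it by signed monomials in $a,b,c$. By $(*)$, the square of their product is $zc^2=a^6b^3c^5$. This is impossible, because the degree in $c$ is odd.

For $9^\theta_{abc}$ we have $\dim S=3$, so Lemma 3 gives $(\det\sigma_1|_S)^4=\theta(abc)^4$. Hence the eigenvalues of $\sigma_1$ on $S$ are $a,b,c$, and $\theta=1$. So we are in case (β) with $p=3$, and Lemma 3 forces $S=3_{abc}$. Its mark $(a:(abc)^2)$ is not a mark of $9^\theta_{abc}$, on whose marks $\Delta$ acts by $-(abc)^2$. This is a contradiction. ∎

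For a set $\mathcal X$ of generic modules, let $e_{\mathcal X}\in K\mathcal H$ be the central idempotent that acts as 1 on the members of $\mathcal X$ and as 0 on the other generic modules.

**Lemma 6.** *Let $\mathfrak p$ have height one. Suppose that, at $\mathfrak p$, no member of $\mathcal X$ shares a composition factor with a generic module outside $\mathcal X$. Then $e_{\mathcal X}\in\mathcal H_{\mathfrak p}$.*

*Proof.* Let $I$ be the annihilator in $\mathcal H_{\mathfrak p}$ of the members of $\mathcal X$, and let $J$ be that of the other generic modules. The ring $R_{\mathfrak p}$ is a discrete valuation ring, and $\mathcal H_{\mathfrak p}/I$ is a lattice in a direct sum of members of $\mathcal X$. So each simple $\mathcal H_{\mathfrak p}/I$-module is a composition factor of the reduction of a member of $\mathcal X$.

The corresponding statement holds for $J$. Thus $\mathcal H_{\mathfrak p}/(I+J)$ has no simple modules, and $1=i+j$ for some $i\in I$, $j\in J$. Then $j=e_{\mathcal X}$. ∎

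Since $R$ is normal and $\mathcal H$ is $R$-free, every nonzero prime $\mathfrak m$ satisfies
$$\mathcal H_{\mathfrak m}=\bigcap_{\mathfrak p\subseteq\mathfrak m,\ \operatorname{ht}\mathfrak p=1}\mathcal H_{\mathfrak p}. \tag{$**$}$$

**Proposition 7.** *At every point, the admissible symbols of dimensions 8 and 9 are simple.*

*Proof.* Let $\mathfrak m=\ker\varphi$, which we may assume is nonzero. Let $V$ be $8_{\mathsf a;\mathsf{bc}}$ or $9^\omega_{\mathsf{abc}}$, with a matrix model $\rho:\mathcal H\to M_d(R)$. Suppose that its polynomial $P_V$ is not in $\mathfrak m$. If $d=8$, then $b\ne c$, so by symmetry we may also assume $a\ne c$.

Define an involution $\iota$ of $R$ and a prime element $\pi$ as follows.

- If $d=8$, let $\iota$ exchange $\mathsf a$ and $\mathsf b$, and put $\pi=\mathsf a-\mathsf b$.
- If $d=9$, let $\iota$ exchange $\omega$ and $\omega^2$, and put $\pi=\omega-\omega^2$.

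Applying $\iota$ to the entries of the matrices $\rho(\sigma_i)$ gives a model $\rho'$ of another generic module $V'$. We have
$$\rho'\equiv\rho\pmod\pi,\qquad P_{V'}\equiv P_V\pmod\pi.$$
The difference $z_V-z_{V'}$ equals $(\mathsf{abc})^3(\mathsf a^3-\mathsf b^3)$ or $(\omega-\omega^2)(\mathsf{abc})^4$. In both cases it is divisible by $\pi$ exactly once.

Put $\mathcal X=\{V,V'\}$ if $\pi\in\mathfrak m$, and $\mathcal X=\{V\}$ otherwise. Every member of $\mathcal X$ is admissible at $\mathfrak m$. For $x\in M_d(R)$, let $h_x\in K\mathcal H$ be the element that acts by the matrix $x$ on each member of $\mathcal X$ and by 0 on the other generic modules. We show that $h_x\in\mathcal H_{\mathfrak p}$ for each height one prime $\mathfrak p\subseteq\mathfrak m$.

By Lemma 5, the members of $\mathcal X$ are simple at $\mathfrak p$. None of them is a factor of a generic module outside $\mathcal X$, for the following reasons.

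- Two eight-dimensional generic modules have the same characteristic polynomial of $\sigma_1$ only if their first subscripts coincide. Since $c\ne a,b$, this can happen only for $V$ and $V'$ at $\mathfrak p=(\pi)$.
- The two nine-dimensional generic modules have different $z$ unless $\omega-\omega^2\in\mathfrak p$.
- At $\mathfrak p$, a nine-dimensional generic module is either admissible, and so simple, or it decomposes by rule 10 or 11. Here we use $a^2-ab+b^2=\theta^2(a+\theta b)(b+\theta a)$. In neither case does it have an eight-dimensional factor.

Lemma 6 now gives $e_{\mathcal X}\in\mathcal H_{\mathfrak p}$. Consider
$$\Lambda=e_{\mathcal X}\mathcal H_{\mathfrak p}\subseteq\prod_{\mathcal X}M_d(R_{\mathfrak p}).$$
By Burnside's theorem and Nakayama's lemma, $\Lambda$ projects onto each factor. There are three cases.

If $\mathcal X=\{V\}$, then $h_x\in\Lambda$.

If $\mathcal X=\{V,V'\}$ and $\mathfrak p\ne(\pi)$, then Lemma 6 also applies to $\{V\}$. So $\Lambda$ is the full product and contains $h_x$.

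If $\mathfrak p=(\pi)$, then $e_{\mathcal X}(\Delta^2-z_V)$ is a unit multiple of $(0,\pi)$. Hence $\Lambda\supseteq 0\times\pi M_d(R_{\mathfrak p})$. Choose an element $(x,y)\in\Lambda$. Since $\rho\equiv\rho'$, we have $y\equiv x\pmod\pi$. Therefore $h_x=(x,x)\in\Lambda$.

By $(**)$, $h_x\in\mathcal H_{\mathfrak m}$ for all $x$. Thus $\rho(\mathcal H_{\mathfrak m})=M_d(R_{\mathfrak m})$, and $V$ is simple at $\varphi$. ∎

## 6. The decompositions at a repeated root

**Proposition 8.** *Rules 12, 13 and 14 hold at every point.*

Rule 12 is classical. Over $\mathbb C$, the reducibility in rule 13 is known [LW]. The argument below proves all three rules at once.

*Proof.* By (S1) it suffices to take $p=0$ and $f=(X-x)^2(X-y)$, with $x,y$ algebraically independent. For a module $M$, let $w(M)$ be the dimension of the joint generalized eigenspace on which both $\sigma_1$ and $\sigma_3$ have eigenvalue $x$. The function $w$ is additive on exact sequences.

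By (F1), a projective $H(f)$-module $Q$ is projective over $k[\sigma_1,\sigma_3]/(f(\sigma_1),f(\sigma_3))$. So this generalized eigenspace of $Q$ is free over the four-dimensional local algebra
$$k[\sigma_1,\sigma_3]/\big((\sigma_1-x)^2,(\sigma_3-x)^2\big).$$
Hence $w(Q)\equiv0\pmod4$.

The following table lists all specialized generic modules with the three indicated values of $z$, as read from Lemma 2. After each class we give the pair $(n,w)$, where $n$ is the number of generic modules that specialize to it. The nine-dimensional modules do not occur, because $\theta\ne1$.

| $z$ | $S_1$ | $S_2$ | $M$ |
|---|---|---|---|
| $x^{12}$ | $1_x$: $(2,1)$ | $2_{xx}$: $(1,2)$ | $3'_{x;x}$: $(2,3)$ |
| $x^8y^4$ | $3'_{x;y}$: $(2,1)$ | $3_{xxy}$: $(1,2)$ | $6_{x;y;x}$: $(2,3)$ |
| $x^6y^6$ | $2_{xy}$: $(2,1)$ | $6_{y;x;x}$: $(2,1)$ | $8_{y;xx}$: $(1,2)$ |

In each row, $S_1$ and $S_2$ are simple by Proposition 4, and they have different dimensions. Every entry satisfies $nw\equiv2\pmod4$. Let $Q_i$ be the projective cover of $S_i$. Then (S2) gives
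$$0\equiv w(Q_i)\equiv 2+2\,[M:S_i]\pmod4.$$
So $[M:S_i]$ is odd for $i=1,2$. Since $\dim M=\dim S_1+\dim S_2$, we conclude that $M=S_1+S_2$. ∎

## 7. Proof of the Main Theorem

**Part (c).** Rules 1–14 are Lemma 1 and Proposition 8. To obtain each of rules 15–28, substitute the definition of its left side from Table 1, apply the listed rules in order, and cancel. For the symbols $2^*,3^*,4$, the conditions of the listed rules are immediate. For the symbols 5 and 7 they follow from the implications below.

For $5_{a;b;c}$, where $a^3=b^2c$:

- $a=c$ implies $b=\pm a$;
- $a+c=0$ implies $a^2+b^2=0$;
- $b+c=0$ implies $a=c=-b$ or $a^2-ab+b^2=0$;
- $b^2+ac=0$ implies $a^2+c^2=0$.

For $7_{a;bc}$, where $a^4+a^2bc+b^2c^2=0$ and hence $a^6=b^3c^3$:

- $a^4=b^4$ implies $c^3=a^2b$;
- $a+b=0$ implies $a^2-ac+c^2=0$;
- $b=c$ implies $a^2-ab+b^2=0$ or $a^2+ab+b^2=0$, and in the second case $a^3=b^2c$.

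Now compare Tables 1 and 2, using these implications, the symmetries of the symbols, and $a^2-ab+b^2=\theta^2(a+\theta b)(b+\theta a)$. Every zero of every polynomial $P$ is covered by a rule.

Each rule lowers dimensions, except rules 15–17, which replace a starred symbol by an unstarred one. So the process terminates in admissible symbols. These are simple by Propositions 4 and 7.

**Part (b).** Every symbol belonging to $f$ is the class of an $H(f)$-module. Conversely, by (S2), every simple $H(f)$-module is a factor of a symbol belonging to $f$. The rules preserve the property of belonging to $f$, so (c) gives the claim.

**Part (a).** Simplicity has been proved. We show that a simple module determines its admissible symbol.

In dimensions at most 3, the restriction to $N$ determines the symbol. This follows from Lemma 2, together with
$$2^*_{ab}|_N=[ab],\qquad 3^*_{a;bc}|_N=(a:-a^2b^4)+[bc].$$
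In dimension 9, the eigenvalues of $\sigma_1$ and the scalar $z$ determine the symbol.

In the remaining dimensions, $a,b,c$ occur as eigenvalues of $\sigma_1$ with the following multiplicities.

| Dimension | Multiplicities | Implied by admissibility |
|---|---|---|
| 4 | $2,1,1$ | $a\ne b,c$ |
| 5 | $2,2,1$ | $a\neq b,c$ |
| 6 | $3,2,1$ | $a\ne c$ |
| 7 | $3,2,2$ | $a,b,c$ distinct |
| 8 | $4,2,2$ | $b\ne c$ |

So the characteristic polynomial of $\sigma_1$ determines the symbol, except possibly for the pairs
$$\{5_{a;b;c},\,5_{b;a;c}\},\qquad\{4_{a;bb},\,4_{b;aa}\},\qquad\{6_{a;b;b},\,6_{b;a;a}\}.$$
In the first pair, each member has a unique mark, and $\sigma_1$ acts on these marks by $b$ and $a$ respectively.

In the other two pairs, admissibility gives $a^2\ne b^2$. An isomorphism would give $\langle abb\rangle+\langle a\rangle=\langle aab\rangle+\langle b\rangle$. This is impossible, since $T$ would then have two different eigenvalues, $a^2b^4$ and $a^4b^2$, each of multiplicity at least 3 on a four-dimensional space.

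Finally, let $S$ be the simple module of an admissible symbol. Let $g$ be the monic polynomial whose roots are its subscripts, and let $\mu$ be the minimal polynomial of $\sigma_1$ on $S$. By construction, $\mu$ divides $g$. If $f$ is any monic cubic multiple of $\mu$ with $f(0)\ne0$, then $S$ is an $H(f)$-module. By (b) and the uniqueness of the symbol, $g$ divides $f$. The greatest common divisor of all such $f$ is $\mu$, so $g=\mu$.

**Part (d).** The class of every symbol belonging to $f$ is a summand of the class of some $\overline V$. By (S2), each symbol therefore lies in a single block, and so do all the symbols in one rule. Thus equivalent simple modules lie in the same block.

Conversely, let $E$ be an equivalence class. Choose a point $\varphi$ giving $f$, and let $\mathfrak m$ be its kernel. Let $\mathcal X$ be the set of generic modules whose specialized symbols lie in $E$. By (c), every composition factor of a symbol is equivalent to that symbol. So at $\varphi$, no member of $\mathcal X$ shares a factor with a generic module outside $\mathcal X$.

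By (S1), the same holds at every height one prime contained in $\mathfrak m$. Lemma 6 and $(**)$ give $e_{\mathcal X}\in\mathcal H_{\mathfrak m}$; this is trivially true if $\mathfrak m=0$. The image of $e_{\mathcal X}$ in $H(f)$ is a central idempotent that acts as 1 on exactly the simple modules in $E$. Hence inequivalent simple modules lie in different blocks. ∎
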